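\documentclass[12pt,a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\reg}[2]{\left\langle #1,\,#2 \right\rangle}

\begin{document}
\title{On Boyd's conjectures for the Mahler measures $m(6)$ and $m(32)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boyd conjectured that the Mahler measure of $x+1/x+y+1/y+k$ is a rational multiple of $L'(E_k,0)$, where $E_k$ is the elliptic curve defined by this polynomial. We prove the case $k=6$, which was the smallest open one, and the case $k=32$.
\end{abstract}

Mahler measure. Hypergeometric series. Modular equations

\section{Introduction}
The Mahler measure of the polynomial $x+1/x+y+1/y+k$ is
\[
m(k)=\int_0^1\!\!\int_0^1 \log|k+2\cos 2\pi s+2\cos 2\pi t|\,ds\,dt,
\]
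and for $k>4$ it is given by the hypergeometric series
\begin{equation}\label{series}
m(k)=\log k-\sum_{n=1}^{\infty}\binom{2n}{n}^2\frac{1}{2n\,k^{2n}}.
\end{equation}
If $k\neq 4$ is a positive integer, the zeros of the polynomial form a curve which is birational over $\mathbb{Q}$ to
\[
E_k:\quad Y^2=X^3+(k^2-8)X^2+16X.
\]
After the work of C. Deninger \cite{deninger} on $k=1$, D. Boyd \cite{boyd} conjectured in 1998 that
\begin{equation}\label{conj}
m(k)=r_k\,L'(E_k,0), \qquad r_k\in\mathbb{Q},
\end{equation}
and found the numbers $r_k$ experimentally. See \cite{villegas} for the connection with Beilinson's conjectures and \cite{ablr} for a recent numerical study. Table I shows the positive integers for which we know a published proof, together with the conductor $N$ of $E_k$.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$k$   & $1$  & $2$  & $3$  & $5$  & $8$  & $12$ & $16$ \\ \hline
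$N$   & $15$ & $24$ & $21$ & $15$ & $24$ & $48$ & $15$ \\ \hline
$r_k$ & $1$  & $1$  & $2$  & $6$  & $4$  & $2$  & $11$ \\ \hline
\end{tabular}
\end{center}
\begin{center} Table I \end{center}
The conductors $15$ and $24$ are due to M. Rogers and W. Zudilin \cite{rz1,rz2}, in combination with the relations between measures in \cite{lalinrogers,lalin}; see also \cite{guillerarogers}. The cases $k=3$ and $k=12$ were proved by F. Brunault \cite{brunault1}, and $k=3$ also in \cite{lsz}. The main tool available has been the parametrization of an elliptic curve by modular units \cite{zudilin}, which exists for only finitely many curves \cite{brunault2}. Here we work without such a parametrization and prove the cases in Table II.
\begin{center}
\begin{tabular}{|c||c|c|}
\hline
$k$   & $6$   & $32$ \\ \hline
$N$   & $120$ & $42$ \\ \hline
$r_k$ & $1/2$ & $3$  \\ \hline
\end{tabular}
\end{center}
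\begin{center} Table II \end{center}

\begin{theorem}\label{main}
We have
\[
m(6)=\frac12\,L'(E_6,0)=\frac{15}{\pi^2}\,L(E_6,2), \qquad
m(32)=3\,L'(E_{32},0)=\frac{63}{2\pi^2}\,L(E_{32},2).
\]
\end{theorem}

The closest earlier proof is the one of A. Mellit for conductor $14$ \cite{mellit}. We share with it the use of Atkin--Lehner involutions to make Beilinson's theorem \cite{beilinson} explicit, and we take from it the use of parallel lines to obtain relations. The descent of a symbol from a reciprocal curve to an elliptic quotient was used by J. Bosman \cite{bosman}. For $k=32$ we make one descent of this kind. For $k=6$ we make two, and we then have to eliminate some points defined over $\mathbb{Q}(\sqrt5)$.

\section{The regulator}\label{sec-reg}
The facts in this section are standard \cite{bloch,villegas}. Let $C$ be a compact Riemann surface with a holomorphic differential $\omega$. For nonzero meromorphic functions $a$ and $b$ we put $\vartheta(a,b)=\log|a|\,d\arg b-\log|b|\,d\arg a$ and
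\[
\reg{a}{b}=\reg{a}{b}_C=\int_C\vartheta(a,b)\wedge\omega
=2i\int_C\log|a|\;d\log|b|\wedge\omega .
\]
This pairing is antisymmetric, it takes products to sums in each variable, and by Stokes' theorem it vanishes when $a$ or $b$ is constant. As $\vartheta(a,1-a)$ is the differential of the Bloch--Wigner dilogarithm of $a$, we have
\begin{equation}\label{steinberg}
\reg{a}{a+c}=0 \qquad \text{for every constant } c.
\end{equation}
If we pull back $a$, $b$ and $\omega$ by a map of degree $n$, the pairing is multiplied by $n$.

Suppose that $C$ is an elliptic curve. Let $G$ be its Green function, of mean zero and with singularity $\log|z|$ at the origin $O$, and let
\[
R(P)=2i\int_C G(z-P)\,dG(z)\wedge\omega .
\]
Then $R(-P)=-R(P)$, and so $R$ vanishes at $O$ and at the points of order $2$. If $a$ and $b$ have divisors $\sum m_i(P_i)$ and $\sum n_j(Q_j)$, then $\log|a|-\sum m_iG(z-P_i)$ is constant, and likewise for $b$. This gives Bloch's formula
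\begin{equation}\label{bloch}
\reg{a}{b}=\sum_{i,j}m_in_j\,R(P_i-Q_j).
\end{equation}
If $\phi:C\to C'$ is an isogeny and $\omega=\phi^*\omega'$, the Green function of $C'$ pulls back to the sum of the translates of $G$ by the kernel. Hence
\begin{equation}\label{distribution}
R_{C'}(\phi P)=\sum_{K\in\ker\phi}R_C(P+K).
\end{equation}

Throughout the paper we write $[a]=a+1/a-2=(1-a)^2/a$.

\begin{lemma}
If $a$ and $b$ are nonconstant and $b\neq a^{\pm1}$, then
\begin{equation}\label{descent}
\reg{a}{b}=\reg{\frac{[b]}{[a]}}{\frac{[b/a]}{[a]}}=\reg{\frac{[b]}{[a]}}{\frac{b-a}{1-ab}}.
\end{equation}
\end{lemma}
\textit{Proof:} Let $c=(1-b)/(1-a)$ and $c'=ca/b$, so that $1-c'=(1-c)/b$. By (\ref{steinberg}),
\[
\reg{a}{b}=\reg{\frac{c'}{c}}{\frac{1-c}{1-c'}}=\reg{c'}{1-c}+\reg{c}{1-c'}=\reg{cc'}{(1-c)(1-c')},
\]
which is the first equality. To get the second, we subtract the same equality for the pair $(a,1/b)$ and divide by $2$. \hfill$\square$

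\section{The strategy}
We express $m(k)$ as a regulator on the elliptic curve
\[
A_k:\quad Y^2=h\,(h-4)\left(h+\frac{k^2}{4}-4\right),
\]
and the $L$-value as the regulator of two eta quotients on $X_0(N)$. A modular equation, together with (\ref{descent}), will allow us to compare them. We denote by $T$ the point $(0,0)$ of $A_k$.

\begin{lemma}\label{lem-mahler}
Let $k=6$ or $32$. Let $\omega$ be a real invariant differential on $A_k$, with least positive real period $\Omega$, and let $Q\in A_k(\mathbb{Q})$ have order $4$. Then
\[
|R(Q)-R(Q+T)|=\frac{\pi}{4}\,\Omega\,m(k).
\]
\end{lemma}
\textit{Proof:} The point $2Q$ lies on the identity component of $A_k(\mathbb{R})$. So $2Q=(4,0)$ and $2Q+T=(4-k^2/4,0)$. The quotient of $A_k$ by this last point is $E_k$. As the point is not on the identity component, the differential induced on $E_k$ has the same least real period $\Omega$.

On the curve $x+1/x+y+1/y+k=0$, the map $(x,y)\mapsto(y,1/x)$ has no fixed points, and so it is the translation by a rational point $S$ of order $4$. It permutes cyclically the points $(0,0)$, $(0,\infty)$, $(\infty,\infty)$, $(\infty,0)$, which are the zeros and poles of $x$ and $y$, all of them simple. Therefore (\ref{bloch}) gives $\reg{x}{y}=\pm8R_{E_k}(S)$. Since $k^2-16$ is not a square, $E_k$ has only one rational point of order $2$, and the image of $Q$ must be $\pm S$. By (\ref{distribution}),
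\[
\reg{x}{y}=\pm8\big(R(Q)+R(3Q+T)\big)=\pm8\big(R(Q)-R(Q+T)\big).
\]
On the other hand, $\vartheta(x,y)$ is closed, has no residues, and changes sign under complex conjugation. Its cohomology class is then that of $\lambda\,\mathrm{Im}\,\omega$ for a real $\lambda$, and $|\reg{x}{y}|$ is $|\lambda|$ times the area of the period parallelogram. Let $\gamma$ be the simple closed path $|x|=1$, $|y|>1$. The period $i\Omega'$ of $\omega$ on $\gamma$ is nonzero and purely imaginary, and Jensen's formula gives $|\lambda\Omega'|=2\pi m(k)$. The cubic defining $E_k$ has three real roots, so the lattice is rectangular and the area is $\Omega|\Omega'|$. Thus $|\reg{x}{y}|=2\pi\Omega\,m(k)$. \hfill$\square$

\medskip
Let $q=e^{2\pi i\tau}$, let $f=\sum c_nq^n$ be the newform of level $N$ attached to $E_k$, and write $L(s)=L(E_k,s)$. On $X_0(N)$ we take $\omega=2\pi if(\tau)\,d\tau$, whose integral from $i\infty$ to $0$ is $\pm L(1)$. If the prime $p$ divides $N$ exactly once, the Atkin--Lehner involution $w_p$ multiplies $\omega$ by $-c_p$ \cite{atkinlehner}. By multiplicity one, a nonconstant map over $\mathbb{Q}$ from $X_0(N)$ to a curve isogenous to $E_k$ pulls back a rational invariant differential to a rational multiple of $\omega$. We always normalize so that this multiple is $1$.

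The next lemma is a form of Beilinson's theorem. A modular unit is a function whose zeros and poles are cusps, and $\eta$ is Dedekind's function.

\begin{lemma}\label{lem-rankin}
Let $a$ and $b=\prod_{d|N}\eta(d\tau)^{e_d}$ be modular units on $X_0(N)$. Let $\mathcal G$ be a subgroup of the normalizer of $\Gamma_0(N)$ such that the zeros and poles of $a$ form the $\mathcal G$-orbit of $i\infty$. Suppose that each element of $\mathcal G$ takes $a$ and $b$ to constant multiples of $a^{\epsilon}$ and $b^{\epsilon'}$, and $\omega$ to $\epsilon\epsilon'\omega$, for some signs $\epsilon$, $\epsilon'$. Then
\[
|\reg{a}{b}|=\frac{12\deg a}{\pi}\,\Big|\sum_{d|N}\frac{e_d\,c_d}{d}\Big|\,
\prod_{p|N}\Big(1-\frac1{p^2}\Big)^{-1}\,|L(1)|\,L(2).
\]
\end{lemma}
\textit{Proof:} Let $n_\kappa$ be the order of $a$ at the cusp $\kappa$, and let $\mathcal E_\kappa(\tau,s)$ be the real analytic Eisenstein series of this cusp. As $\sum n_\kappa=0$, the sum $\sum n_\kappa\mathcal E_\kappa$ is regular at $s=1$. At this value, $\log|a|+2\pi\sum n_\kappa\mathcal E_\kappa$ is harmonic and bounded, and hence constant. We substitute this in the definition of $\reg{a}{b}$. By the hypothesis all the cusps of the orbit give the same contribution, and $\sum|n_\kappa|=2\deg a$. Writing $d\log b=\sum b_nq^n\,dq/q$ and unfolding $\mathcal E_{i\infty}$, we get
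\[
|\reg{a}{b}|=2\pi\cdot2\deg a\cdot8\pi^2\cdot\frac{|D(2)|}{(4\pi)^2},
\qquad D(s)=\sum_{n=1}^{\infty}\frac{b_nc_n}{n^s},
\]
where $D$ is continued analytically. We have $b_n=-\sum_d e_d\,d\,\sigma(n/d)$, with $\sigma$ the sum of divisors, and $c_{dn}=c_dc_n$ for $d\mid N$. Comparing Euler factors, we obtain
\[
D(s)=-\Big(\sum_{d|N}e_d\,c_d\,d^{1-s}\Big)\,L(s)\,L(s-1)\prod_{p\nmid N}\big(1-p^{2-2s}\big),
\]
and it only remains to take $s=2$. \hfill$\square$

\section{The case $k=32$}
Here $N=42$, $c_2=1$ and $c_3=c_7=-1$ \cite{cremona}. From now on, $x$ and $y$ denote the functions
\[
x=\left(\frac{\eta(\tau)\,\eta(21\tau)}{\eta(3\tau)\,\eta(7\tau)}\right)^2=q-2q^2-q^3+4q^4-\cdots, \qquad y=x(2\tau).
\]
\textbf{\textit{The modular equation.}} On $X_0(21)$ the function $x$ has simple zeros at $i\infty$ and $0$, and simple poles at the other two cusps \cite[Thms. 1.64, 1.65]{ono}. At the eight cusps of $X_0(42)$ the orders of $(x,y)$ are therefore $\pm(1,2)$ and $\pm(2,1)$, each pair occurring twice. The involutions $w_2$ and $w_{42}$ interchange $x$ and $y$, while $w_3$ and $w_7$ invert both up to constants. We claim that
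\begin{equation}\label{modeq42}
x^3+y^3+4xy(x+y)=xy(1+xy).
\end{equation}
Indeed, the difference of the two sides divided by $x^2y^2$ is invariant under $w_2$ and $w_{42}$, and can have poles only on the orbit of $i\infty$ under these involutions. The above coefficients show that it is $O(q)$, and so it is zero.

\medskip\noindent
\textbf{\textit{The $L$-value.}} We apply Lemma \ref{lem-rankin} to $a=y/x$, of degree $4$, and $b=xy$, with the group of all the Atkin--Lehner involutions. The sum over $d$ equals $2\cdot\frac32\cdot\frac43\cdot\frac87$. As $\reg{y/x}{xy}=-2\reg{x}{y}$, we get
\begin{equation}\label{L42}
\big|\reg{x}{y}_{X_0(42)}\big|=\frac{168}{\pi}\,|L(1)|\,L(2).
\end{equation}

\noindent
\textbf{\textit{The descent.}} If $X=x/y+y/x$, equation (\ref{modeq42}) gives
\[
[xy]=(X+2)(X+3)^2-4=(X+1)(X^2+7X+14).
\]
It follows that (\ref{modeq42}) defines an irreducible curve of degree $4$ over the $X$-line, and that its quotient by $(x,y)\mapsto(1/x,1/y)$ is
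\[
E:\quad W^2=Z(Z^2-31Z+256), \qquad Z=\frac{32(X+1)}{X-2},\quad W=\frac{96\,xy(1-xy)}{(x-y)^3}.
\]
The function $x$ has degree $6$ on $X_0(42)$ and degree $3$ on (\ref{modeq42}). Hence the map $X_0(42)\to E$ has degree $4$. The point $P=(32,96)$ has order $8$, because
\[
2P=(16,16),\qquad 3P=(8,24),\qquad 4P=(0,0).
\]
The cusps of type $\pm(1,2)$ go to $P$, and those of type $\pm(2,1)$ go to $7P$. For $x=1$, equation (\ref{modeq42}) reads $(y+1)^3=0$, which gives the point $5P$. For $x=-1$ it reads $(y-1)(y^2-4y+1)=0$, which gives $3P$ and $2P$. Interchanging $x$ and $y$ changes the sign on $E$. In this way we find the following divisors on $E$:
\begin{center}
\begin{tabular}{|c|l||c|l|}
\hline
$[x]$  & $3(5P)-(P)-2(7P)$       & $[y/x]$  & $2(O)-(P)-(7P)$ \\
$[y]$  & $3(3P)-2(P)-(7P)$       & $[-y/x]$ & $(3P)+(5P)-(P)-(7P)$ \\
$[-x]$ & $(3P)+2(2P)-(P)-2(7P)$  &          & \\ \hline
\end{tabular}
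\end{center}
Let $d_j=R_E(jP)$. We apply the first equality of (\ref{descent}) to the pairs $(x,y)$ and $(-x,y)$, which have the same regulator, and then we use (\ref{bloch}). This gives two evaluations:
\[
\tfrac14\reg{x}{y}_{X_0(42)}=-4d_1+8d_2+12d_3=-6d_1-2d_2+2d_3 .
\]
Therefore
\begin{equation}\label{exotic}
d_1+5d_2+5d_3=0, \qquad \reg{x}{y}_{X_0(42)}=16\,(7d_2+8d_3).
\end{equation}

\noindent
\textbf{\textit{The Mahler measure.}} The quotient of $E$ by $4P$ is $A_{32}$, and the dual isogeny has kernel $\{O,T\}$. Let $Q$ be the image of $P$. The composition of the two isogenies doubles the differential, so (\ref{distribution}) gives
\[
R(Q)=d_1-d_3, \qquad 2\big(R(Q)+R(Q+T)\big)=d_2 .
\]
By (\ref{exotic}), $R(Q)-R(Q+T)=-\frac32(7d_2+8d_3)$, and Lemma \ref{lem-mahler} yields
\begin{equation}\label{M42}
\big|\reg{x}{y}_{X_0(42)}\big|=\frac{8\pi}{3}\,\Omega\,m(32).
\end{equation}
The real locus of $E$ is connected, its period is $2\Omega$, and the multiples of $P$ cut it into eight equal arcs. On the imaginary axis $x$ and $y$ are positive. So the image of this axis goes from $P$ to $7P$ inside the arc $Z\geq32$, whose only other multiple of $P$ is $O$. Hence $|L(1)|=\Omega/2$, and from (\ref{L42}) and (\ref{M42}) we obtain
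\[
m(32)=\frac{63}{2\pi^2}\,L(2).
\]
As $L(1)\neq0$, the sign of the functional equation is $+1$, and $L'(0)=NL(2)/(4\pi^2)$. This proves the second formula of Theorem \ref{main}.

\section{The case $k=6$}
Here $N=120$ and $c_2=0$. The reduction at $3$ and $5$ is split multiplicative, so $c_3=c_5=1$. We define
\begin{align*}
g(\tau)&=\frac{\eta(\tau)^2\eta(4\tau)}{\eta(2\tau)^3}=1-2q+2q^2-4q^3+6q^4-8q^5+12q^6-\cdots,\\
g^*(\tau)&=\frac{\eta(8\tau)^2\eta(2\tau)}{\eta(4\tau)^3}=q^{1/4}\,(1-q^2+2q^4-\cdots),
\end{align*}
which satisfy $g(\tau+\frac12)=1/g(\tau)$ and $g(-1/(8\tau))=\sqrt2\,g^*(\tau)$. Our modular units on $X_0(120)$ are
\[
u=g(\tau)\,g(3\tau)\,g(5\tau)\,g(15\tau), \qquad
v=\frac{g^*(\tau)\,g^*(15\tau)}{g^*(3\tau)\,g^*(5\tau)} .
\]
\textbf{\textit{The symmetries.}} Let $w=w_{120}$, let $t_1$ be the translation by $1/2$, and let $t_2=wt_1w$. Then
\[
u\circ w=4q^6+\cdots, \qquad v\circ w=\frac{g(\tau)\,g(15\tau)}{g(3\tau)\,g(5\tau)},
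\]
and we have the following actions:
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
         & $t_1$     & $t_2$     & $w_3$     & $w_5$ \\ \hline\hline
$u$      & $1/u$     & $u$       & $u$       & $u$ \\
$v$      & $v$       & $1/v$     & $1/v$     & $1/v$ \\
$\omega$ & $-\omega$ & $-\omega$ & $-\omega$ & $-\omega$ \\ \hline
\end{tabular}
\end{center}
The first two columns hold because $t_1$ inverts $u$ and $v\circ w$, the series $v$ and $u\circ w$ are even in $q$, and $f$ is odd in $q$ and an eigenform of $w$.

For the other two we need the multiplier of $g$. By \cite[Thm. 1.64]{ono}, $g^4$ is invariant under $\Gamma_0(8)$, and $g$ has the character $(\frac2d)$ on $\Gamma_0(32)$, where $(c,d)$ is the lower row of the matrix. The map $cd/8 \bmod 4$ is a homomorphism on $\Gamma_0(8)$ with kernel $\Gamma_0(32)$. So the multiplier is $(\frac2d)\,\zeta^{cd/8}$ for some $\zeta$ with $\zeta^4=1$. Now let $\{p,p'\}=\{3,5\}$, let $(120c,pd)$ be the lower row of $w_p$, and let $\delta=1$ or $p'$. Then
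\[
\delta\,w_p\tau=\gamma(p\delta\tau), \qquad p\delta\,w_p\tau=\gamma'(\delta\tau),
\]
where $\gamma,\gamma'\in\Gamma_0(8)$ have lower rows $(8cp'/\delta,\,pd)$ and $(8cp'/\delta,\,d)$. The quadratic symbols occur twice and cancel. The remaining constant is $\zeta^{cd(p\pm1)(p'\pm1)}=1$, with the upper signs for $u$ and the lower signs for $v\circ w$. As $w_p$ commutes with $w$, the table follows.

\medskip\noindent
\textbf{\textit{The modular equation.}} There is one cusp for each denominator dividing $120$. As $t_2(i\infty)=-1/60$, the eight cusps with denominator divisible by $4$ form the orbit of $i\infty$ under $t_2$, $w_3$, $w_5$. The other eight form the orbit of $0$ under $t_1$, $w_3$, $w_5$. On the first orbit $u=1$ and $v$ has order $\pm2$. On the second, $v=1$ and $u$ has order $\pm6$. So $v$ has degree $8$, and the invariant function
\[
H=[v]=q^{-2}-1+O(q^4)
\]
has degree $16$, with double poles on the first orbit and double zeros on the second. The invariant function $H^3[u]-4(H+2)^2$ can have poles only on the first orbit. Since $[u]=4q^2+20q^4+52q^6+\cdots$, it vanishes at $i\infty$. Therefore
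\begin{equation}\label{modeq120}
[v]=H, \qquad [u]=\frac{4(H+2)^2}{H^3}.
\end{equation}

\noindent
\textbf{\textit{The $L$-value.}} We apply Lemma \ref{lem-rankin} to $a=v$ and $b=u$, with the group generated by $t_2$, $w_3$, $w_5$. The sum over $d$ equals $2\cdot\frac43\cdot\frac65$, and so
\begin{equation}\label{L120}
\big|\reg{v}{u}_{X_0(120)}\big|=\frac{480}{\pi}\,|L(1)|\,L(2).
\end{equation}

\noindent
\textbf{\textit{The first descent.}} Let
\[
s=\frac{(1+u)(1-v)}{(1-u)(1+v)}, \qquad F=\frac{u-v}{1-uv}=\frac{s-1}{s+1}, \qquad h=H+\frac4H .
\]
By (\ref{modeq120}), the pair $(H,s)$ maps $X_0(120)$ with degree $8$ onto the curve of genus $2$
\[
C:\quad s^2=\frac{H(H+1)(H^2+4)}{(H+2)^2(H+4)} .
\]
As $[u]/[v]=4(h+4)/H^3$, formula (\ref{descent}) gives
\begin{equation}\label{first}
\tfrac18\reg{v}{u}_{X_0(120)}=\reg{h+4}{F}_C-3\reg{H}{F}_C .
\end{equation}

\noindent
\textbf{\textit{The second descent.}} If $Y=s(H+4)(H^2-4)/H^2$, then
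\[
Y^2=h(h-4)(h+5).
\]
So $A_6$ is the quotient of $C$ by the involution $(H,Y)\mapsto(4/H,Y)$, which fixes $\omega$ and which we denote by a tilde. We put
\[
t=\frac{Y}{2(h+5)}, \qquad z=\frac{(h+4)\,t}{2}, \qquad e=\frac{H+2}{H-2}.
\]
From $\tilde s=-YH/\big((H+1)(H^2-4)\big)$ we get
\[
s\tilde s=-\frac{h}{h+4}, \qquad s+\tilde s=2t, \qquad s-\tilde s=\frac{2(h+2)\,te}{h+4},
\]
and hence
\[
F\tilde F=\frac{1-z}{1+z}, \qquad \frac{F}{\tilde F}=\frac{1-te}{1+te}, \qquad -\frac2H=\frac{1-e}{1+e}.
\]
By (\ref{steinberg}) we have $\reg{z}{(1-z)/(1+z)}=0$. So the first term of (\ref{first}) is
\[
\reg{h+4}{F}_C=\tfrac12\big\langle h+4,\,F\tilde F\big\rangle_C=\reg{\frac{1-z}{1+z}}{t}_{A_6}.
\]
For the second term we use (\ref{descent}) with $a=-2/H$ and $b=F/\tilde F$. Since $e^2=(h+4)/(h-4)$, we have $[b]/[a]=8h/(h^2-20)$, and
\[
-\reg{H}{F}_C=\tfrac12\reg{a}{b}_C=\reg{\frac{h}{h^2-20}}{\frac{1-t}{1+t}}_{A_6}.
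\]
Thus we have arrived at
\begin{equation}\label{second}
\tfrac18\reg{v}{u}_{X_0(120)}=\reg{\frac{1-z}{1+z}}{t}_{A_6}+3\reg{\frac{h}{h^2-20}}{\frac{1-t}{1+t}}_{A_6}.
\end{equation}

\noindent
\textbf{\textit{The divisors.}} On $A_6$ we consider the points
\[
Q=(-2,6),\qquad 2Q=(4,0),\qquad Q+T=(10,30),\qquad 2Q+T=(-5,0),
\]
\[
M_1=(2\sqrt5,\,2\sqrt5), \qquad M_2=(-2\sqrt5,\,-2\sqrt5).
\]
The line $Y=h$ passes through $T$, $M_1$, $M_2$, so that $-M_1=M_2+T$. By the addition law, the points $M_1-Q$ and $M_2-Q$ have $h=(5\mp3\sqrt5)/2$ and lie on the line $Y=h+5$. The line $Y=h-4$ is tangent at $-Q$. Finally,
\[
1-z^2=-\frac{(h^2-20)(h+2)^2}{16(h+5)},
\]
and $z=1$ at $M_1$, $M_2$ and $Q$. These facts give the following divisors:
\begin{center}
\begin{tabular}{|c|l|}
\hline
$t$            & $(T)+(2Q)-(2Q+T)-(O)$ \\
$(1-t)/(1+t)$  & $(Q)+(Q+T)-(-Q)-(-Q+T)$ \\
$(1-z)/(1+z)$  & $(M_1)+(M_2)+2(Q)-(-M_1)-(-M_2)-2(-Q)$ \\
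$h/(h^2-20)$   & $2(T)+2(O)-(M_1)-(M_2)-(-M_1)-(-M_2)$ \\ \hline
$Y-h+4$        & $2(-Q)+(2Q)-3(O)$ \\
$Y-h$          & $(M_1)+(M_2)+(T)-3(O)$ \\
$Y-h-5$        & $(M_1-Q)+(M_2-Q)+(2Q+T)-3(O)$ \\ \hline
\end{tabular}
\end{center}
We write
\[
\alpha=R(Q), \qquad \beta=R(Q+T), \qquad \rho_j=R(M_1+jQ)+R(M_2+jQ).
\]
As $R$ is odd, $R(M_1+jQ+T)+R(M_2+jQ+T)=-\rho_{-j}$. Then (\ref{bloch}) gives
\begin{align*}
\reg{\frac{1-z}{1+z}}{t}&=4(\rho_2-\rho_0)-8\alpha+8\beta,\\
\reg{\frac{h}{h^2-20}}{\frac{1-t}{1+t}}&=4(\rho_1-\rho_3)-8\alpha-8\beta .
\end{align*}
To eliminate the $\rho_j$ we use the three parallel lines of the table. By (\ref{steinberg}) and (\ref{bloch}),
\begin{align*}
0=\reg{Y-h}{Y-h+4}&=2\rho_1+\rho_2-3\rho_0-6\alpha+2\beta,\\
0=\reg{Y-h-5}{Y-h+4}&=2\rho_0+\rho_1-3\rho_3-6\alpha-2\beta .
\end{align*}
Their sum is $\rho_2-\rho_0+3(\rho_1-\rho_3)=12\alpha$, which is exactly the combination that occurs in (\ref{second}). So the right side of (\ref{second}) equals $16(\alpha-\beta)$, and Lemma \ref{lem-mahler} yields
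\begin{equation}\label{M120}
\big|\reg{v}{u}_{X_0(120)}\big|=128\,|\alpha-\beta|=32\pi\,\Omega\,m(6).
\end{equation}

\noindent
\textbf{\textit{The period.}} When $\tau$ goes down the imaginary axis, $H$ goes from $+\infty$ to $0$ through positive values, and $s$ is real and keeps its sign. For a fixed sign of $s$, the half-line $H>0$ parametrizes bijectively the component $h\geq4$ of $A_6(\mathbb{R})$ without its origin. Hence $|L(1)|=\Omega$, and from (\ref{L120}) and (\ref{M120}) we obtain
\[
m(6)=\frac{15}{\pi^2}\,L(2)=\frac12\,L'(0).
\]
This completes the proof of Theorem \ref{main}.

\section{More formulas}
By (\ref{series}), Theorem \ref{main} is equivalent to the evaluations
\begin{align}
\sum_{n=1}^{\infty}\frac{\left(\frac12\right)_n^2}{(1)_n^2}\,\frac1n\left(\frac49\right)^n&=2\log6-\frac{30}{\pi^2}\,L(E_6,2),\\
\sum_{n=1}^{\infty}\frac{\left(\frac12\right)_n^2}{(1)_n^2}\,\frac1n\left(\frac1{64}\right)^n&=10\log2-\frac{63}{\pi^2}\,L(E_{32},2).
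\end{align}
M. Lal\'{\i}n and M. Rogers \cite{lalinrogers} proved that
\[
m\big(2(\kappa^{-1}+\kappa)\big)+m\big(2i(\kappa^{-1}-\kappa)\big)=m(4/\kappa^2), \qquad 0<\kappa<1.
\]
With $\kappa^2=2/3$ and $\kappa^2=1/8$ we get
\begin{align}
m\left(\frac{10}{\sqrt6}\right)+m\left(\frac{2i}{\sqrt6}\right)&=\frac12\,L'(E_6,0),\\
m\left(\frac{9}{\sqrt2}\right)+m\left(\frac{7i}{\sqrt2}\right)&=3\,L'(E_{32},0).
\end{align}
The elliptic dilogarithm $D^E$ is the real part of a constant multiple of $R$ \cite{bloch}. So for the point $P=(32,96)$ of the curve $W^2=Z(Z^2-31Z+256)$, of conductor $42$, the first identity in (\ref{exotic}) gives
\begin{equation}
D^E(P)+5D^E(2P)+5D^E(3P)=0,
\end{equation}
a relation of the kind that S. Bloch and D. Grayson found numerically in \cite{blochgrayson}.

Both proofs use that a quotient of $X_0(N)$ by its normalizer has genus zero. They do not give the conjecture (\ref{conj}) in general, and its smallest open case is now $k=7$, of conductor $231$.

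\end{document}
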